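# A Randomized Framework for Distributed Optimization and Games without Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnevale, Mimmo, and Notarstefano showed that a centralized method becomes a convergent distributed one when it is slowed down and coupled with a consensus scheme, provided that its Lyapunov function obeys an error bound. This paper removes that hypothesis. We first show that their interconnection needs it: on a firmly nonexpansive example, it fails for every value of the timescale parameter. We then trigger the updates with a common coin and reweight the local computations so that the consensus error has zero mean. The resulting single-loop algorithm converges almost surely. It retains the centralized rate up to an explicit factor that involves no error-bound constant. We prove that every deterministic black-box interconnection loses a logarithmic factor against this guarantee. As an application, we solve merely monotone games with coupling constraints over time-varying networks, with expected residual $O(1/t)$ after $t$ communication rounds.

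## I. Introduction

Many distributed algorithms imitate a centralized method, with the global quantities replaced by consensus estimates. The work [1] turns this practice into a general theorem based on singular perturbations. Among other things, it asks that the gradient of the centralized Lyapunov function be bounded by a multiple of the square root of its guaranteed decrease. This is natural for gradient descent. When the Lyapunov function is the squared distance to the solution set, it is a global error bound, which merely monotone problems need not satisfy.

The recent work [2] gives explicit timescale bounds for contractive operators and for averaged, metrically subregular ones. It therefore also assumes an error bound, and its admissible parameter vanishes with the contraction margin. Nonexpansive slow dynamics are studied in [3] with noisy oracles, regularization, and derivative-based bias correction. One can also make the errors summable by running more and more consensus steps per update, at a logarithmic cost [4].

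For merely monotone games with partial-decision information, the best published rate known to us is $O(t^{-1/2+\epsilon})$ for a gap function [5]. Faster rates are available for sums of monotone local operators [6], but the players' individual operators in a monotone game need not be monotone.

The main contribution of this paper is an interconnection theorem that needs no error bound (Theorem 1). It accepts the building blocks of [1], with closed state sets, as well as averaged operators and time-varying networks. It provides a finite-time estimate and an explicit timescale threshold. For subregular averaged operators with contraction margin $c_S$, the guaranteed margin per round is of order $c_S$, against $O(c_S^2)$ in [2].

The price is a coin shared by the agents, so the guarantees are probabilistic. Two negative results explain this choice. The algorithm of [1] can fail without the error bound (Proposition 1), and no deterministic black-box scheme attains our estimate (Theorem 2). Finally, we obtain an $O(1/t)$ residual rate for merely monotone games. For strongly monotone games, we reduce the dependence on the condition number from quadratic [5] to linear (Theorem 3).

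Our estimator is the randomized telescoping sum of [7], [8], which has been used in optimization in [9], [10]. Common coins appear in [11], and Lyapunov functions that include a variance term are standard in variance reduction [12]. What we add is the application to a *warm-started* consensus scheme. The variance is then controlled by the previous steps of the slow state, and the centralized descent pays for it.

Section II states the problem. Section III contains the algorithm and the main results. Section IV lists admissible building blocks, and Section V treats monotone games. The remaining proofs are in the Appendix.

*Notation.* We write $\mathrm{col}[\cdot]$ for column stacking, $\mathbf 1v$ for $N$ stacked copies of $v$, and $\|x\|_{\mathcal S}$ for the distance from $x$ to $\mathcal S$. For a closed convex set $\mathcal S$, $\Pi_{\mathcal S}$ is the projection and $N_{\mathcal S}$ is the normal cone. "Almost surely" is abbreviated a.s.

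## II. Problem Formulation and Preliminaries

A network of $N$ agents must solve the variational inequality $\mathrm{VI}(X,F)$, that is, find $x^\star\in X$ with

$$(x-x^\star)^\top F(x^\star)\ge0\qquad\forall x\in X.\tag{1}$$

Agent $i$ is responsible for the block $x_i$, and $X^\star$ denotes the solution set. At round $t$, agent $i$ receives one message from each of its in-neighbors $\mathcal N_i^t$. The sequence of graphs is fixed in advance. This model includes consensus, constraint-coupled, and aggregative optimization, as well as aggregative games [1, Sec. II].

We use four classical facts.

* **(F1)** [13] Let $V_k,u_k\ge0$ be adapted, with $V_0$ deterministic, and let $b_k\ge0$ be summable constants. If $\mathbb E_kV_{k+1}\le V_k-u_k+b_k$, then $V_k$ converges a.s. and $\sum_k\mathbb Eu_k\le V_0+\sum_kb_k$.
* **(F2)** (Ville) A nonnegative supermartingale satisfies $\mathbb P(\sup_kV_k>\mathbb EV_0/\varepsilon)\le\varepsilon$.
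* **(F3)** [14] If $G$ is continuous and monotone on a closed convex set $\mathcal S$, then $G+N_{\mathcal S}$ is maximally monotone. Its resolvent is thus everywhere defined and firmly nonexpansive.
* **(F4)** [15] Let $J$ be nonexpansive with a fixed point, and let $\theta_k\in[0,1]$ decrease to zero with divergent sum. Then $y_{k+1}=\theta_{k+1}y_0+(1-\theta_{k+1})Jy_k$ converges to the fixed point nearest to $y_0$.

## III. Distributed Algorithms without Error Bounds: Design and Guarantees

### A. Centralized Meta-Algorithm

Agent $i$ has a state $\chi_i$, and all global information is contained in an aggregation function $\alpha(\chi)$. The method to be distributed is

$$\chi_i^{+}=\Phi_i\big(\chi_i,g_i(\chi_i,\alpha(\chi))\big),\qquad x_i=\eta_i(\chi_i).\tag{2}$$

Here $\Phi_i$ is a local operation, such as a projection. The choice $\Phi_i(\chi_i,y_i)=y_i$ gives the model of [1]. Symbols without an agent index denote stacked maps, and we set

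$$G(\chi):=g(\chi,\mathbf 1\alpha(\chi)).$$

We denote by $\mathcal X^\star$ the set of equilibria of (2) whose output lies in $X^\star$.

### B. The Relaxed Distributed Algorithm and Its Limitation

Without a central unit, agent $i$ replaces $\alpha(\chi)$ with a proxy $\hat\alpha_i(\chi_i,z_i)$. The variable $z_i$ follows a consensus dynamics

$$z_i^{t+1}=h_i^t\big(\chi^t_{\mathcal N_i^t},z^t_{\mathcal N_i^t}\big).\tag{3}$$

In [1], a time-invariant version of (3) is coupled with

$$\chi^{t+1}=\chi^t+\delta\big(g(\chi^t,\hat\alpha(\chi^t,z^t))-\chi^t\big).\tag{4}$$

Theorem 1 of [1] proves convergence for small $\delta$ under the following hypotheses on the centralized block. The maps $g$ and $\eta$ are Lipschitz. There is a convex set $\mathcal S_\chi$ with $g(\chi,v)\in\mathcal S_\chi$ for all $\chi\in\mathcal S_\chi$ and all $v$. There are a radially unbounded $C^1$ function $W$, a function $\bar D\ge0$ vanishing only in $\mathcal X^\star$, and positive constants such that, on $\mathcal S_\chi$,

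$$\nabla W(\chi)^\top(G(\chi)-\chi)+\tfrac{\bar c_3}2\|G(\chi)-\chi\|^2\le-\bar c_1\bar D(\chi)^2,\tag{5a}$$

$$\|\nabla W(\chi)\|\le\bar c_2\bar D(\chi),\tag{5b}$$

$$\|\nabla W(\chi)-\nabla W(\chi')\|\le\bar c_3\|\chi-\chi'\|,\tag{5c}$$

$$\|G(\chi)-\chi\|\le\bar c_4\bar D(\chi).\tag{5d}$$

Condition (5b) is the error bound. Together with (5a), it gives $\|\nabla W(\chi)\|\le(\bar c_2^2/\bar c_1)\|G(\chi)-\chi\|$.

This condition cannot simply be deleted, even for the standard perturbed consensus scheme [16]. For $\alpha(\chi)=\frac1N\sum_i\varphi_i(\chi_i)$, that scheme is

$$\hat\alpha_i=z_i+\varphi_i(\chi_i),\qquad z_i^{t+1}=\sum_{j}w_{ij}^t\big(z_j^t+\varphi_j(\chi_j^t)\big)-\varphi_i(\chi_i^t),\qquad\sum_iz_i^0=0.\tag{6}$$

**Proposition 1.** There is a problem with two agents, $\chi_i\in\mathbb R^2$, and $\varphi_i(\chi_i)=\chi_i$ with the following properties.

1. The map $G$ is firmly nonexpansive and has the unique fixed point $0$. All the hypotheses above except (5b) hold with $\mathcal S_\chi=\mathbb R^4$ and $W=\|\cdot\|^2$.
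2. Let $w_{11}=w_{22}=\frac{1+\rho}2$ and $w_{12}=w_{21}=\frac{1-\rho}2$. For every $\rho\in[0,1)$ and every $\delta\in(0,1]$, system (4), (6) has a trajectory along which $\|\chi^t\|$ is a positive constant.

The proof is in Appendix B. Repeating the update of $z$ a fixed number $j$ of times does not help, since this only replaces $\rho$ with $\rho^j$.

### C. Randomized Distributed Meta-Algorithm

The failure occurs because the consensus error enters the increment of $W$ at first order. We remove this term in expectation.

Let $\mathsf c^0,\mathsf c^1,\dots\in\{0,1\}$ be independent coins with $\mathbb P(\mathsf c^t=1)=\delta$, known to all agents. They can come from a shared seed, or be drawn ahead of time by one agent and forwarded. The parameter $\delta$ is now the probability of a full update.

---

**Algorithm 1** (agent $i$). Set $s_i^0=0$ and $\omega^0=1$. For $t=0,1,\dots$:

1. Compute $y_i^t=g_i(\chi_i^t,\hat\alpha_i(\chi_i^t,z_i^t))$ and $x_i^t=\eta_i(\chi_i^t)$.
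2. Perform one step of (3).
3. If $\mathsf c^t=0$, set
$$\chi_i^{t+1}=\chi_i^t,\qquad\omega^{t+1}=\frac{\omega^t}{1-\delta},\qquad s_i^{t+1}=s_i^t+(\omega^{t+1}-\omega^t)y_i^t.$$
4. If $\mathsf c^t=1$, set
$$\chi_i^{t+1}=\Phi_i(\chi_i^t,\omega^ty_i^t-s_i^t),\qquad\omega^{t+1}=1,\qquad s_i^{t+1}=0.$$

---

As in (4), each round uses one communication and one evaluation of $g_i$. We now state what is required of the two blocks.

**Assumption 1** (Centralized descent). There is a closed set $\mathcal S_\chi$ with $\Phi(\chi,y)\in\mathcal S_\chi$ for all $\chi\in\mathcal S_\chi$ and all $y$. There are functions $W,D:\mathcal S_\chi\to\mathbb R_+$, a vector-valued function $p$, and constants $c_1,c_2>0$ such that $\chi^+=\Phi(\chi,G(\chi)+\xi)$ satisfies

$$W(\chi^+)-W(\chi)\le-D(\chi)^2-c_1\|\chi^+-\chi\|^2+p(\chi)^\top\xi+c_2\|\xi\|^2\tag{7}$$

for all $\chi\in\mathcal S_\chi$ and all $\xi$.

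**Remark 1.** No bound is imposed on $p$. Proposition 2 below shows that the hypotheses of [1] give the special case $p=0$.

**Assumption 2** (Centralized equilibria). The sublevel sets of $W$ are bounded, $D$ and $\eta$ are continuous, and $D(\chi)=0$ implies $\chi\in\mathcal X^\star$.

Let $h^{t,j}(\chi,z)$ be the state reached from $z$ by applying $h^t(\chi,\cdot),\dots,h^{t+j-1}(\chi,\cdot)$.

**Assumption 3** (Tracking). The map $g(\chi,\cdot)$ is $\beta_g$-Lipschitz for every $\chi\in\mathcal S_\chi$, with $\beta_g>0$. There are a set $\mathcal S_z$, a function $e:\mathcal S_\chi\times\mathcal S_z\to\mathbb R_+$, and constants $\beta_e>0$, $M\ge1$, $\rho\in[0,1)$ such that $h^t(\chi,z)\in\mathcal S_z$ and

$$\|\hat\alpha(\chi,z)-\mathbf 1\alpha(\chi)\|\le e(\chi,z),\tag{8a}$$

$$e(\chi',z)\le e(\chi,z)+\beta_e\|\chi'-\chi\|,\tag{8b}$$

$$e(\chi,h^{t,j}(\chi,z))\le M\rho^je(\chi,z)\tag{8c}$$

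for all $\chi,\chi'\in\mathcal S_\chi$, $z\in\mathcal S_z$, and $t,j\ge0$.

Define

$$\bar\delta:=\frac{1-\rho^2}{8M^2}\min\Big\{1,\frac{c_1}{2c_2\beta_g^2\beta_e^2}\Big\},\qquad\kappa:=\frac{c_1}{2\beta_e^2}.\tag{9}$$

**Theorem 1.** Consider Algorithm 1 under Assumptions 1 and 3. Let $\delta\in(0,\bar\delta]$, $(\chi^0,z^0)\in\mathcal S_\chi\times\mathcal S_z$, and $V_0:=W(\chi^0)+\kappa e(\chi^0,z^0)^2$.

(i) A.s., $W(\chi^t)$ converges, $D(\chi^t)\to0$, and $e(\chi^t,z^t)\to0$. Moreover,

$$\sum_{t=0}^\infty\mathbb E\,D(\chi^t)^2\le\frac{V_0}{\delta}.\tag{10}$$

(ii) If Assumption 2 also holds, then $\|\chi^t\|_{\mathcal X^\star}\to0$ and $\|x^t\|_{X^\star}\to0$ a.s.

(iii) Suppose that $D^2\ge\nu W$ for some $\nu\in(0,\frac12]$. For each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,

$$W(\chi^t)+\frac\kappa{M^2}e(\chi^t,z^t)^2\le\frac{4V_0}{\varepsilon^2}(1-\delta\nu)^t\qquad\forall t\ge0.\tag{11}$$

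*Proof.* We divide time into epochs separated by the updates. Let $K(t):=\sum_{s<t}\mathsf c^s$, $t_k:=\min\{t:K(t)=k\}$, and $n_k:=t_{k+1}-t_k$. The lengths $n_k$ are independent, with $\mathbb P(n_k>j)=(1-\delta)^j$ and mean $1/\delta$. Let $\mathbb E_k$ denote expectation given $n_0,\dots,n_{k-1}$.

Write $\chi_k:=\chi^{t_k}$ and $e_k:=e(\chi_k,z^{t_k})$. Let $Y_k$ be the value of $\omega^ty^t-s^t$ in the last round of epoch $k$, and put $\xi_k:=Y_k-G(\chi_k)$. Then $\chi^t=\chi_{K(t)}$ and

$$\chi_{k+1}=\Phi(\chi_k,G(\chi_k)+\xi_k).$$

Set $V_k:=W(\chi_k)+\kappa e_k^2$. Add (7) to inequality (15) of Lemma 1 in Appendix A. The terms $c_1\|\chi_{k+1}-\chi_k\|^2$ cancel, and $p(\chi_k)^\top\xi_k$ has zero conditional mean by the same lemma. Hence

$$\mathbb E_kV_{k+1}\le V_k-D(\chi_k)^2-\tfrac\kappa2e_k^2.\tag{12}$$

By (F1), $V_k$ converges a.s. and $\sum_k\mathbb E[D(\chi_k)^2+\frac\kappa2e_k^2]\le V_0$. Thus $D(\chi_k)\to0$, $e_k\to0$, and $W(\chi_k)$ converges a.s. Inside an epoch, (8c) gives $e(\chi^t,z^t)\le Me_{K(t)}$. Since $n_k$ is independent of $\chi_k$,

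$$\sum_t\mathbb ED(\chi^t)^2=\sum_k\mathbb E[n_kD(\chi_k)^2]\le V_0/\delta.$$

This proves (i).

Under Assumption 2, the trajectory is a.s. bounded and $D$ vanishes at each of its cluster points. These points lie in $\mathcal X^\star$, and the continuity of $\eta$ gives (ii).

In case (iii), (12) shows that $(1-\nu)^{-k}V_k$ is a supermartingale in $k$. Also, $(1-\nu)^{K(t)}(1-\delta\nu)^{-t}$ is a martingale in $t$ with mean one. Apply (F2) to both with level $\varepsilon/2$. With probability at least $1-\varepsilon$, for all $t$,

$$V_{K(t)}\le\frac{2V_0}\varepsilon(1-\nu)^{K(t)}\le\frac{4V_0}{\varepsilon^2}(1-\delta\nu)^t,$$

which implies (11). ∎

For the centralized method, (7) gives $\sum_tD(\chi^t)^2\le W(\chi^0)$ and, in case (iii), the factor $(1-\nu)^t$. Theorem 1 reproduces both estimates on a clock slowed by $\delta$. The threshold $\bar\delta$ does not involve $p$ or $\nu$.

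### D. Necessity of Randomization

A *deterministic black-box scheme* runs (3) once per round. It chooses $\chi^{t+1}$ as an arbitrary function of $(\chi^s,z^s,\hat\alpha(\chi^s,z^s))_{s\le t}$, and it may know $g$, $h$, and all the constants. This class contains (4), as well as schemes with momentum, varying step sizes, or adaptive inner loops.

**Theorem 2.** Let $\rho\in(0,1)$, let $\ell\ge1$ and $m\ge\rho^{-2\ell}$ be integers, and set $H=m\ell$. For every deterministic black-box scheme in dimension $2H+1$, there is an instance with $V_0>0$ on which

$$\min_{t<H}D(\chi^t)^2\ge\frac{\ell}{12000}\,\frac{V_0}{H}.$$

The instance satisfies Assumptions 1–3 with $c_1=\frac14$, $c_2=\frac32$, and $M=\beta_g=\beta_e=1$. Its maps $g,\alpha,\hat\alpha,h$ are Lipschitz with absolute constants.

The proof is in Appendix C. For $m=\lceil\rho^{-2\ell}\rceil$ we have $\ell\sim\ln H/(2\ln(1/\rho))$, so the lower bound has order $V_0\log H/H$. On the same instances, Algorithm 1 with $\delta=\bar\delta$ achieves

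$$\mathbb E\min_{t<H}D(\chi^t)^2\le\frac{96}{1-\rho^2}\,\frac{V_0}{H}.$$

## IV. Building Blocks

### A. Centralized Methods

**Proposition 2.** Let $\mathcal S_\chi$ be closed, let $G$ be continuous, and let the hypotheses of [1] recalled in Section III-B hold, except possibly (5b). Suppose that one of the following conditions holds.

(a) $\mathcal S_\chi$ is the whole space. More generally, it is a product of local sets, (5c) holds on the whole space, and $W\circ\Pi_{\mathcal S_\chi}\le W$.

(b) Condition (5b) holds.

Then there are local maps $\Phi_i$ with $\Phi(\chi,G(\chi))=G(\chi)$ such that Assumptions 1 and 2 hold for $W-\min_{\mathcal S_\chi}W$, with $D^2\ge\frac{\bar c_1}2\bar D^2$. In case (b), $p=0$.

*Proof.* Enlarge $\bar D$ so that (5a) is an equality. This preserves the other hypotheses and makes $\bar D$ continuous. Put $D^2=\frac{\bar c_1}2\bar D^2$ and $c_1=\bar c_1/(8\bar c_4^2)$. Assumption 2 is then immediate.

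In case (a), take $\Phi(\chi,y)=\Pi_{\mathcal S_\chi}(y)$. In case (b), let $\Phi_i(\chi_i,\cdot)$ project onto the closed convex hull of the range of $g_i(\chi_i,\cdot)$. The product of these hulls is the closed convex hull of the range of $g(\chi,\cdot)$, so it lies in $\mathcal S_\chi$.

In both cases $\|\chi^+-G(\chi)\|\le\|\xi\|$. The descent lemma, (5a), and (5d) give

$$W(G(\chi))\le W(\chi)-\bar c_1\bar D(\chi)^2,\qquad c_1\|\chi^+-\chi\|^2\le\tfrac{\bar c_1}4\bar D(\chi)^2+2c_1\|\xi\|^2.$$

In case (a),

$$W(\chi^+)\le W(G(\chi)+\xi)\le W(G(\chi))+\nabla W(G(\chi))^\top\xi+\tfrac{\bar c_3}2\|\xi\|^2.$$

So (7) holds with $p=\nabla W\circ G$ and $c_2=2c_1+\bar c_3/2$.

In case (b), $\|\nabla W(G(\chi))\|\le C\bar D(\chi)$ with $C=\bar c_2+\bar c_3\bar c_4$. The descent lemma and Young's inequality give

$$W(\chi^+)\le W(G(\chi))+\tfrac{\bar c_1}4\bar D(\chi)^2+\big(\tfrac{C^2}{\bar c_1}+\tfrac{\bar c_3}2\big)\|\xi\|^2,$$

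and (7) holds with $p=0$. ∎

Continuity of $G$ is automatic under the consensus assumptions of [1]. The exponential stability hypothesis [1, Assumption 3] gives $D^2\ge\nu W$ for some $\nu>0$. Thus Theorem 1 yields probabilistic versions of both conclusions of [1, Th. 1].

Recall that $G$ is *averaged* if, for some $c>0$ and all $\chi,\chi'$,

$$\|G(\chi)-G(\chi')\|^2\le\|\chi-\chi'\|^2-c\|(\chi-G(\chi))-(\chi'-G(\chi'))\|^2.$$

**Corollary 1.** Let $\mathcal S_\chi$ be a product of closed convex local sets, and let $G:\mathcal S_\chi\to\mathcal S_\chi$ be averaged with a fixed point. Let Assumption 3 hold. Take $\Phi(\chi,y)=\Pi_{\mathcal S_\chi}(y)$, $c_1=c/4$, $c_2=1+c/2$, and $\delta\in(0,\bar\delta]$.

Then $\chi^t$ converges a.s. to a fixed point of $G$, and (10) holds with $D(\chi)^2=\frac c2\|G(\chi)-\chi\|^2$ and $W=\|\cdot\|^2_{\mathrm{Fix}\,G}$. If in addition $\|\chi\|_{\mathrm{Fix}\,G}\le\mu\|G(\chi)-\chi\|$ on $\mathcal S_\chi$, then (11) holds with $\nu=\frac12\min\{1,c/\mu^2\}$.

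*Proof.* Let $\mathcal C\subseteq\mathrm{Fix}\,G$ be nonempty, closed, and convex. Put $W=\|\cdot\|_{\mathcal C}^2$ and $\bar\chi=\Pi_{\mathcal C}(\chi)$. Then

$$W(\chi^+)\le\|G(\chi)+\xi-\bar\chi\|^2\le W(\chi)-c\|G(\chi)-\chi\|^2+2(G(\chi)-\bar\chi)^\top\xi+\|\xi\|^2.$$

Together with $\|\chi^+-\chi\|^2\le2\|G(\chi)-\chi\|^2+2\|\xi\|^2$, this gives (7). The choice $\mathcal C=\mathrm{Fix}\,G$ yields the rates.

For convergence we argue as in [17]. Apply Theorem 1(i) with $\mathcal C=\{\bar\chi\}$, for each $\bar\chi$ in a countable dense subset of $\mathrm{Fix}\,G$. By density, a.s. $\|\chi^t-\bar\chi\|$ converges for every fixed point $\bar\chi$. The trajectory has a cluster point, which is fixed because $D(\chi^t)\to0$. It therefore converges to that point. ∎

In particular, Algorithm 1 solves the problem of Proposition 1.

**Remark 2.** In the subregular case, [2, Th. 2] uses the margin $c_S=1-\sqrt{1-c/\mu^2}$ and requires $\delta=O(c_S)$ when the other constants are fixed. The relaxed step then has guaranteed margin $\delta c_S=O(c_S^2)$. Here $\bar\delta$ is independent of $\mu$, and $\delta\nu\ge\delta c_S/2$.

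### B. Dynamic Average Consensus

Every scheme admitted in [1, Assumptions 4–6] satisfies (8). Those assumptions provide an error $\tilde z=\mathcal T_\perp(z)-z_\perp^{\rm eq}(\chi)$, where $z_\perp^{\rm eq}$ is $\beta_{\rm eq}$-Lipschitz and $\|\hat\alpha-\mathbf 1\alpha\|\le\beta_{\hat\alpha}\|\tilde z\|$. They also provide a function $U$ with $b_1\|\tilde z\|^2\le U\le b_2\|\tilde z\|^2$ that decreases by at least $b_3\|\tilde z\|^2$ per step when $\chi$ is frozen. Hence we may take

$$e=\beta_{\hat\alpha}\|\tilde z\|,\qquad\beta_e=\beta_{\hat\alpha}\beta_{\rm eq},\qquad M^2=b_2/b_1,\qquad\rho^2=1-b_3/b_2.$$

Time-varying directed graphs are covered too. In (6), let each $\varphi_i$ be $\beta_e$-Lipschitz, and let the matrices $\mathcal W^t=[w_{ij}^t]$ be doubly stochastic with

$$\big\|\mathcal W^{t+j-1}\cdots\mathcal W^t-\tfrac1N1_N1_N^\top\big\|\le M\rho^j\qquad\forall t,j\ge0.$$

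Take $\mathcal S_z=\{z:\sum_iz_i=0\}$ and $e=\|z+\varphi(\chi)-\mathbf 1\alpha(\chi)\|$. Condition (8a) is an equality. Condition (8b) holds because $\varphi-\mathbf 1\alpha$ is an orthogonal projection of $\varphi$. For frozen $\chi$, the error vector has zero mean and is multiplied blockwise by $\mathcal W^t$, which gives (8c).

## V. A Distributed Algorithm for Merely Monotone Games

### A. Algorithm Design

Player $i$ minimizes a cost $J_i(x_i,\sigma(x))$ that is convex in its own strategy, where $\sigma(x)=\frac1N\sum_j\phi_j(x_j)$. The constraints are $x_i\in X_i$, with $X_i$ closed and convex, and $Ax-b:=\sum_j(A_jx_j-b_j)\le0$. General games correspond to $\sigma(x)=x$.

Write the pseudo-gradient as $F_i(x)=\tilde F_i(x_i,\sigma(x))$. Suppose that $F$ is monotone and Lipschitz on $\prod_iX_i$, that $\phi_i$ is Lipschitz, that $\tilde F_i(x_i,\cdot)$ is Lipschitz uniformly in $x_i$, and that a KKT pair exists.

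Set $\chi_i=\mathrm{col}[x_i,\lambda_i]$, with $x_i\in X_i$ and $\lambda_i\ge0$ defining $\mathcal S_\chi$. Use (6) with

$$\varphi_i(\chi_i)=\mathrm{col}[\phi_i(x_i),\lambda_i,A_ix_i-b_i],\qquad g_i(\chi_i,v)=\mathrm{col}[\tilde F_i(x_i,v_1)+A_i^\top v_2,\,-v_3].$$

With $\bar\lambda=\frac1N\sum_i\lambda_i$, and up to the order of the blocks,

$$G(\chi)=\mathrm{col}\big[F(x)+A^\top\bar\lambda,\ \tfrac1N\mathbf 1(b-Ax)\big].$$

The linear coupling terms are skew-symmetric, so $G$ is monotone and Lipschitz. If $\chi$ solves $\mathrm{VI}(\mathcal S_\chi,G)$, then $(x,\bar\lambda)$ is a KKT pair and $x$ is a variational generalized Nash equilibrium. Conversely, every KKT pair $(x,\lambda)$ gives the solution $(x,\mathbf 1\lambda)$. No rank condition on $A$ is needed.

We run Algorithm 1, replacing the state update at the end of epoch $k$ with

$$\chi_{k+1}=\Pi_{\mathcal S_\chi}\Big[\theta_k\chi_0+(1-\theta_k)\big(\chi_k-\gamma(Y_k-Y_{k-1})\big)-\gamma Y_k\Big],\qquad Y_{-1}=0.\tag{13}$$

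Each block of (13) is local. This is the forward-reflected-backward method [18] with a Halpern anchor; see [19] for related centralized schemes.

### B. Convergence Guarantees

Let $\mathrm{res}(\chi)$ be the distance from $0$ to $G(\chi)+N_{\mathcal S_\chi}(\chi)$. The next result applies to any operator of the form $G(\chi)=g(\chi,\mathbf 1\alpha(\chi))$.

**Theorem 3.** Let $\mathcal S_\chi$ be a product of closed convex local sets, and let Assumption 3 hold. Let $G$ be $L$-Lipschitz on $\mathcal S_\chi$, with $L\ge\beta_g\beta_e$, and let $\mathrm{VI}(\mathcal S_\chi,G)$ have a solution. Run (13) from $(\chi^0,z^0)\in\mathcal S_\chi\times\mathcal S_z$ with

$$\gamma=\frac1{16L},\qquad0<\delta\le\frac{1-\rho^2}{8M^2}.$$

Let $\chi^\star$ be a solution nearest to $\chi^0$, and put

$$R=\|\chi^0-\chi^\star\|,\qquad C_0^2=R^2+2\gamma^2\|G(\chi^0)\|^2+\frac{e(\chi^0,z^0)^2}{32\beta_e^2}.$$

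(i) Let $G$ be monotone and $\theta_k=2/(k+4)$. Then $\chi^t\to\chi^\star$ a.s. and, for every integer $H\ge1/\delta$,

$$\frac1H\sum_{t=H}^{2H-1}\mathbb E\,\mathrm{res}(\chi^t)\le\frac{320\,L\,C_0}{\delta H}.\tag{14}$$

(ii) Let $(G(\chi)-G(\chi^\star))^\top(\chi-\chi^\star)\ge\mu\|\chi-\chi^\star\|^2$ on $\mathcal S_\chi$, with $\mu\in(0,L]$, and let $\theta_k=0$. For each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,

$$\|\chi^t-\chi^\star\|^2\le\frac{24C_0^2}{\varepsilon^2}\Big(1-\frac{\delta\mu}{17L}\Big)^t\qquad\forall t\ge0.$$

The proof is in Appendix D. To use (14), the agents output their states at a common, uniformly drawn round in $\{H,\dots,2H-1\}$.

**Remark 3.** The setting of [5] has a bounded set $X$, no coupling constraints, and a fixed undirected graph. There,

$$\max_{y\in X}F(y)^\top(x-y)\le\max_{y\in X}F(x)^\top(x-y)\le\mathrm{diam}(X)\,\mathrm{res}(x).$$

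The first quantity is the gap bounded by $O(t^{-1/2+\epsilon})$ in [5]. The second bounds the players' total gain from unilateral deviations. By (14), both are $O(1/t)$ in expectation. This order is optimal even for deterministic centralized first-order methods [20]. On a fixed network, part (ii) replaces the factor $(L/\mu)^2$ in the round complexity of [5] with $L/\mu$.

## VI. Conclusions

A centralized method can be coupled with a linearly convergent consensus scheme without an error bound, provided that the consensus error is made unbiased. The loss in rate is a constant factor, whereas deterministic black-box schemes lose at least a logarithm.

The results have three limits. The agents need common randomness. Estimate (14) concerns a sampled iterate, although the whole sequence converges. Finally, Theorem 2 uses an abstract consensus block and an operator that need not be monotone, so it leaves open whether (14) can be attained deterministically.

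## Appendix

### A. An Unbiased Timescale Separation Lemma

We use the epoch notation from the proof of Theorem 1.

**Lemma 1.** Let Assumption 3 hold, let $c_1,c_2>0$, and let $\delta\in(0,\bar\delta]$, with $\bar\delta$ and $\kappa$ as in (9). Suppose that $\chi_{k+1}\in\mathcal S_\chi$ is any function of the history up to the end of epoch $k$. Then $\mathbb E_k\xi_k=0$, and there is a random variable $u_k\ge0$ with

$$\kappa e_{k+1}^2+c_2\|\xi_k\|^2\le c_1\|\chi_{k+1}-\chi_k\|^2+u_k,\qquad\mathbb E_ku_k\le\tfrac\kappa2e_k^2.\tag{15}$$

*Proof.* Condition on $n_0,\dots,n_{k-1}$. For $j\ge0$, let $y_j$ be the value that $y^{t_k+j}$ would take if the state stayed equal to $\chi_k$. This sequence is now deterministic. By Assumption 3,

$$\|y_j-G(\chi_k)\|\le\beta_gM\rho^je_k.$$

Put $\omega_j=(1-\delta)^{-j}$ and $m_j=\omega_j\mathbb 1\{n_k>j\}$. Then $(m_j)$ is a martingale with $m_0=1$ and $\mathbb E_km_j^2=\omega_j$. Its increments are orthogonal, with second moments $\omega_{j+1}-\omega_j=\delta\omega_{j+1}$.

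Steps 3 and 4 of Algorithm 1 give

$$Y_k=\omega_{n_k-1}y_{n_k-1}-\sum_{j<n_k-1}(\omega_{j+1}-\omega_j)y_j=\sum_{j\ge0}(m_j-m_{j+1})y_j.$$

The coefficients sum to one, so

$$\xi_k=\sum_{j\ge0}(m_j-m_{j+1})\big(y_j-G(\chi_k)\big).$$

Let $\varrho=M^2\delta/(1-\rho^2)$. Since $\delta\le(1-\rho^2)/2$, the second moments of the terms sum to at most

$$\beta_g^2M^2e_k^2\sum_{j\ge0}\frac{\delta\rho^{2j}}{(1-\delta)^{j+1}}=\frac{\delta\beta_g^2M^2e_k^2}{1-\delta-\rho^2}\le2\varrho\beta_g^2e_k^2.$$

The series therefore converges in $L^2$. It follows that $\mathbb E_k\xi_k=0$ and $\mathbb E_k\|\xi_k\|^2\le2\varrho\beta_g^2e_k^2$.

Next, (8b) and (8c) give $e_{k+1}\le M\rho^{n_k}e_k+\beta_e\|\chi_{k+1}-\chi_k\|$. Since $2\kappa\beta_e^2=c_1$, the first part of (15) holds with

$$u_k=2\kappa M^2\rho^{2n_k}e_k^2+c_2\|\xi_k\|^2.$$

Finally, $\mathbb E_k\rho^{2n_k}\le\delta/(1-\rho^2)$, so $\mathbb E_ku_k\le(2\varrho\kappa+2\varrho c_2\beta_g^2)e_k^2$. By (9), each of the two terms in parentheses is at most $\kappa/4$. ∎

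### B. Proof of Proposition 1

Identify $\mathbb R^2$ with $\mathbb C$, with the real inner product $\langle\cdot,\cdot\rangle$. Define

$$Q(u)=\big(\tfrac32+\mathrm i\ln|u|\big)u,\qquad Q(0)=0.$$

For $u\ne0$, its derivative satisfies

$$\langle Q'(u)y,y\rangle=\tfrac32|y|^2+\frac{\langle u,y\rangle\langle\mathrm iu,y\rangle}{|u|^2}\ge|y|^2.$$

Integrating along segments that avoid $0$ and using continuity, we see that $Q$ is $1$-strongly monotone. Being continuous, it is a bijection. Its inverse $f$ is odd and firmly nonexpansive.

Let $b=(1+\mathrm i)/2$, $\eta_i(\chi_i)=\chi_i$, and

$$g_i(\chi_i,v)=\chi_i-f(\chi_i-v)-bv.$$

In the coordinates $m=(\chi_1+\chi_2)/2$ and $d=(\chi_1-\chi_2)/2$, the map $G$ is

$$(m,d)\mapsto(m-bm,\ d-f(d)).$$

Since $\mathrm{Re}\,b=|b|^2$, $G$ is firmly nonexpansive, and $0$ is its only fixed point. Take $F=I-G$ and $X=\mathbb R^4$. Then (5a), (5c), and (5d) hold with $\bar D=\|F\|$, $\bar c_1=\bar c_4=1$, and $\bar c_3=2$.

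The subspace $\chi_1=-\chi_2=d$, $z_1=-z_2=-v$ is invariant for (4), (6). On it,

$$d^+=d-\delta\big(f(v)+b(d-v)\big),\qquad v^+=\rho v+(1-\rho)d.$$

For $\lambda=\exp(\mathrm i\theta)$ with $\theta\in(0,\pi]$, and for $u>0$, try

$$v^t=\lambda^tQ(u),\qquad d^t=\frac{\lambda-\rho}{1-\rho}v^t.$$

The second equation holds by construction. Since $f(v^t)=\lambda^tu$, the first is equivalent to

$$\tfrac32+\mathrm i\ln u=\psi(\theta):=\frac{\delta(1-\rho)}{(1-\lambda)(\lambda-\rho+\delta b)}.$$

The function $\psi$ is continuous on $(0,\pi]$, because $\mathrm{Im}(\lambda-\rho+\delta b)>0$. We have $(1-\lambda)^{-1}=\frac12+\frac{\mathrm i}2\cot\frac\theta2$, and $(1-\rho+\delta b)^{-1}$ has negative imaginary part. Hence $\mathrm{Re}\,\psi(\theta)\to+\infty$ as $\theta\downarrow0$.

On the other hand, $\mathrm{Re}\,\psi(\pi)<0$. So $\mathrm{Re}\,\psi(\theta)=\frac32$ for some $\theta$. Taking $u=\exp(\mathrm{Im}\,\psi(\theta))$ gives a trajectory on which $|d^t|$ is a positive constant. ∎

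### C. Proof of Theorem 2

We use a resisting oracle and a chain map with a cutoff on tail norms, in the spirit of [21]. The new element is a component of the operator that the consensus error hides.

*Step 1: the consensus dynamics.* Take $N=1$, $\mathcal S_\chi=\mathbb R^{2H+1}$, $g(\chi,v)=\chi-v$, $\Phi(\chi,y)=y$, and $\eta(\chi)=\chi$. For $z=(\hat\chi,r)\in\mathcal S_z=\mathbb R^{2H+1}\times\mathbb R$, set

$$e(\chi,z)=|r|+\|\chi-\hat\chi\|,\qquad h(\chi,z)=(\chi,\rho\,e(\chi,z)).$$

Conditions (8b) and (8c) hold with $M=\beta_e=1$. Start from $\chi^0=0$ and $z^0=0$. Then $e^t:=e(\chi^t,z^t)$ satisfies

$$e^0=0,\qquad e^{t+1}=\rho e^t+\|\chi^{t+1}-\chi^t\|.\tag{16}$$

*Step 2: a chain map.* Given orthonormal vectors $a_1,\dots,a_H$, put $y_0=1$, $y_j=a_j^\top\chi$, and $\tau_j=(\sum_{l=j}^Hy_l^2)^{1/2}$ for $1\le j\le H$. With $\zeta(\tau)=\min\{1,(2-\tau)_+\}$, define

$$\Gamma(\chi)=\sum_{j=1}^H\zeta(\tau_j)\min\{|y_{j-1}|,1\}\,a_j.$$

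The indices with $\tau_j<2$ form a final segment $\{j_0,\dots,H\}$, possibly empty. If it is nonempty, $\sum_{j\ge j_0}\min\{y_{j-1}^2,1\}\le1+\tau_{j_0}^2\le5$. Therefore

$$\|\Gamma(\chi)\|^2\le5,\qquad\Gamma(\chi)^\top\chi\le2\sqrt5<5,\qquad\Gamma(\chi)^\top\Gamma(\chi')\ge0.\tag{17}$$

The map $\Gamma$ is $4$-Lipschitz. Indeed, the $j$-th coefficients at $\chi$ and $\chi'$ differ by at most

$$|y_{j-1}-y'_{j-1}|+\min\{|y_{j-1}|,|y'_{j-1}|,1\}\,|\zeta(\tau_j)-\zeta(\tau_j')|.$$

The last factor is at most $\|\chi-\chi'\|$ and vanishes outside the longer of the two final segments. This gives the constant $1+\sqrt5<4$.

If $y_H=0$, then $\|\Gamma(\chi)\|\ge1$. To see this, let $j_1\ge1$ be the first index with $\tau_{j_1}\le1$. Then

$$\|\Gamma(\chi)\|^2\ge\min\Big\{1,\sum_{l=j_1-1}^{H-1}y_l^2\Big\}=1,$$

because either $j_1=1$ or $\tau_{j_1-1}>1$.

*Step 3: the transcript.* At round $t<H$, choose a unit vector $a_{t+1}$ orthogonal to $\chi^0,\dots,\chi^t,a_1,\dots,a_t$. Answer with $-\Gamma^t$, where $\Gamma^t:=\Gamma(\chi^t)$. Since $a_j^\top\chi^t=0$ for all $j>t$, this answer depends only on $a_1,\dots,a_{t+1}$ and is well defined. Also $\|\Gamma^t\|\ge1$.

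At the end, choose a unit vector $w$ orthogonal to all the $a_j$ and to $\chi^0,\dots,\chi^{H-1}$.

*Step 4: the solution.* Let $R=55\sqrt m$, and call round $t$ *accurate* if $e^t<11/R$. Divide the rounds into $m$ consecutive windows of length $\ell$. If $s<t$ are accurate and lie in the same window, (16) gives

$$\|\chi^t-\chi^s\|\le\rho^{-\ell}e^t\le\tfrac15.$$

Thus $\|\Gamma^t-\Gamma^s\|\le1$, and so $(\Gamma^s)^\top\Gamma^t\ge\frac12$.

We build a vector $b$ by perceptron updates. Start from $b=0$ and visit each window once. If it contains an accurate $t$ with $b^\top\Gamma^t<11$, add $22\Gamma^t$ to $b$ for one such $t$.

By (17), no update decreases any product $b^\top\Gamma(\chi)$. At the end, $b^\top\Gamma\ge0$ everywhere and $b^\top\Gamma^t\ge11$ at every accurate round. Each update increases $\|b\|^2$ by at most $2\cdot22\cdot11+22^2\cdot5=2904$. Hence $\chi^\star:=b+Rw$ satisfies

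$$0<\|\chi^\star\|^2\le(2904+3025)m\le6000m.$$

*Step 5: the instance.* Define

$$\psi(\chi)=\frac{(11-b^\top\Gamma(\chi))_+}{R}\in\Big[0,\frac{11}R\Big],\qquad F_0=-\Gamma-\psi w.$$

Let $F(\chi)$ be the projection of $F_0(\chi)$ onto the ball $\{v:\|v\|^2\le v^\top(\chi-\chi^\star)\}$. This ball has center $(\chi-\chi^\star)/2$ and radius $\|\chi-\chi^\star\|/2$. Since $\|b\|\le R$, the map $F_0$ is $8$-Lipschitz. Projection onto a ball is $1$-Lipschitz in each of the point, the center, and the radius, so $F$ is $9$-Lipschitz.

Consider (1) on the whole space, with

$$\alpha=F,\qquad\hat\alpha(\chi,z)=F(\chi)+\min\{\psi(\chi),e(\chi,z)\}\,w.$$

Condition (8a) holds. By the choice of the ball, $G=I-F$ satisfies

$$\|G(\chi)-\chi^\star\|^2\le\|\chi-\chi^\star\|^2-\|F(\chi)\|^2.$$

The computation in Corollary 1, with $c=1$ and $\mathcal C=\{\chi^\star\}$, gives Assumption 1 with $W=\|\cdot-\chi^\star\|^2$, $D^2=\frac12\|F\|^2$, $c_1=\frac14$, and $c_2=\frac32$. Assumption 2 is clear.

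It remains to check that this instance produces the transcript. For $t<H$, (17) gives

$$F_0(\chi^t)^\top(\chi^t-\chi^\star)=b^\top\Gamma^t+R\psi(\chi^t)-(\Gamma^t)^\top\chi^t\ge6\ge\|F_0(\chi^t)\|^2.$$

So $F(\chi^t)=F_0(\chi^t)$. Moreover, $\psi(\chi^t)=0$ at accurate rounds and $\psi(\chi^t)\le11/R\le e^t$ at the others. Hence $\hat\alpha(\chi^t,z^t)=-\Gamma^t$, as required.

Finally, $V_0=\|\chi^\star\|^2$, so $D(\chi^t)^2\ge\frac12\ge V_0/(12000m)$ for all $t<H$. ∎

### D. Proof of Theorem 3

We compare (13) with an exact proximal trajectory, an idea used for centralized anchored methods in [22].

*Step 1: the reference trajectory.* Let $\mathcal A=\gamma G+N_{\mathcal S_\chi}$ and $\tilde r_k=\theta_k\chi_0+(1-\theta_k)r_k$. In case (ii), take $r_k\equiv\chi^\star$. In case (i), put $\mu=0$, $r_0=\chi_0$, and $r_{k+1}=J\tilde r_k$, where $J=(I+\mathcal A)^{-1}$ is given by (F3). In both cases,

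$$\tilde r_k-r_{k+1}\in\mathcal A(r_{k+1}).$$

In case (i), (F4) gives $\tilde r_k\to\chi^\star$, and hence $r_k\to\chi^\star$. We also claim that

$$\|r_{k+1}-r_k\|\le2R\theta_k,\qquad\|\tilde r_k-r_{k+1}\|\le4R\theta_k.\tag{18}$$

We argue as in [23]. By induction $\|r_k-\chi^\star\|\le R$, so $\|r_k-\chi_0\|\le2R$. Firm nonexpansiveness gives $\|r_1-r_0\|\le R=2R\theta_0$. Since $\theta_k-\theta_{k+1}=\theta_k\theta_{k+1}/2$, the induction step is

$$\|r_{k+2}-r_{k+1}\|\le(1-\theta_{k+1})\|r_{k+1}-r_k\|+2R(\theta_k-\theta_{k+1})\le2R\theta_{k+1}.$$

The second bound follows from $\tilde r_k-r_{k+1}=\theta_k(\chi_0-r_k)-(r_{k+1}-r_k)$.

*Step 2: a descent inequality.* Recall that $Y_k=G(\chi_k)+\xi_k$. Define

$$d_k=\gamma(G(\chi_k)-Y_{k-1}),\qquad a_k=\chi_k-r_k-d_k,\qquad W_k=\|a_k\|^2+\|d_k\|^2,$$

$$\tilde a_k=(1-\theta_k)(a_k-\gamma\xi_k),\qquad q_k=\chi_{k+1}-r_{k+1}-\tilde a_k,\qquad\Delta_k=\chi_{k+1}-\chi_k.$$

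The point projected in (13) is $\tilde r_k+\tilde a_k-\gamma Y_k$. Therefore

$$(\tilde r_k-r_{k+1})+d_{k+1}-q_k\in\mathcal A(\chi_{k+1}).\tag{19}$$

By the hypothesis on $G$ and the monotonicity of the normal cone,

$$(d_{k+1}-q_k)^\top(\chi_{k+1}-r_{k+1})\ge\gamma\mu\|\chi_{k+1}-r_{k+1}\|^2.$$

Since $\chi_{k+1}-r_{k+1}=a_{k+1}+d_{k+1}=\tilde a_k+q_k$, this is equivalent to

$$\|a_{k+1}\|^2+2\gamma\mu\|a_{k+1}+d_{k+1}\|^2+\|q_k\|^2\le\|\tilde a_k\|^2+\|d_{k+1}\|^2.$$

Add $2\|d_{k+1}\|^2$ to both sides. Use $\gamma\mu\le\frac1{16}$ and the inequalities $2\|a+d\|^2\ge\|a\|^2-2\|d\|^2$ and $\frac14\|d-q\|^2\le\frac12\|d\|^2+\frac12\|q\|^2$. We obtain

$$(1+\gamma\mu)W_{k+1}+\tfrac14\|d_{k+1}-q_k\|^2+\tfrac12\|q_k\|^2\le\|\tilde a_k\|^2+3\|d_{k+1}\|^2.\tag{20}$$

From $d_{k+1}=\gamma(G(\chi_{k+1})-G(\chi_k))-\gamma\xi_k$ we get

$$3\|d_{k+1}\|^2\le\tfrac1{16}\|\Delta_k\|^2+6\gamma^2\|\xi_k\|^2.$$

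From $\Delta_k=q_k-d_k-(1-\theta_k)\gamma\xi_k+(r_{k+1}-r_k-\theta_ka_k)$ we get

$$\tfrac18\|\Delta_k\|^2\le\tfrac12\|q_k\|^2+\tfrac12\|d_k\|^2+\tfrac12\gamma^2\|\xi_k\|^2+\|r_{k+1}-r_k\|^2+\theta_k^2\|a_k\|^2.$$

Insert both bounds into (20) and expand $\|\tilde a_k\|^2$. Since $\theta_k\le\frac12$, we have $(1-\theta_k)^2+\theta_k^2\le1-\theta_k$ and $\frac12\le1-\theta_k$. Hence

$$\begin{aligned}&(1+\gamma\mu)W_{k+1}+\tfrac14\|d_{k+1}-q_k\|^2+\tfrac1{16}\|\Delta_k\|^2\\&\qquad\le(1-\theta_k)W_k+\|r_{k+1}-r_k\|^2-2\gamma(1-\theta_k)^2a_k^\top\xi_k+8\gamma^2\|\xi_k\|^2.\end{aligned}$$

Apply Lemma 1 with $c_1=\frac1{16}$ and $c_2=8\gamma^2$. Then $\kappa=1/(32\beta_e^2)$, and the minimum in (9) equals one because $L\ge\beta_g\beta_e$. The vector $a_k$ is determined by the epochs before $k$, so the linear term has zero conditional mean. With $V_k=(1+\gamma\mu)W_k+\kappa e_k^2$,

$$\mathbb E_k\big[V_{k+1}+\tfrac14\|d_{k+1}-q_k\|^2\big]\le(1-\theta_k)W_k+\tfrac\kappa2e_k^2+\|r_{k+1}-r_k\|^2.\tag{21}$$

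Note also that $\|\chi_k-r_k\|^2\le2V_k$.

*Step 3: case (ii).* Here (21) gives

$$\mathbb E_kV_{k+1}\le\frac{V_k}{1+\gamma\mu}\le\Big(1-\frac\mu{17L}\Big)V_k.$$

Moreover, $V_0\le\frac{17}{16}(2R^2+3\|d_0\|^2)+\kappa e_0^2\le3C_0^2$. The two applications of (F2) used for Theorem 1(iii) finish this case.

*Step 4: case (i).* Now $V_0=C_0^2-R^2$. By (18) and (19),

$$\gamma\,\mathrm{res}(\chi_{k+1})\le4R\theta_k+\|d_{k+1}-q_k\|.$$

Thus (21) implies

$$\mathbb E_k\Big[V_{k+1}+\frac{\gamma^2}8\mathrm{res}(\chi_{k+1})^2\Big]\le(1-\theta_k)V_k+8R^2\theta_k^2.\tag{22}$$

By (F1), a.s. $V_k$ converges and $\sum_k\theta_kV_k<\infty$. So $V_k\to0$ and $\chi^t\to\chi^\star$ a.s.

For the rate, let $w_k=(k+2)(k+3)$. Then $w_{k+1}(1-\theta_k)=w_k$ and $w_{k+1}\theta_k^2\le4$. The indicator $I_k=\mathbb 1\{t_k<2H\}$ is known at the start of epoch $k$ and is nonincreasing in $k$. It satisfies $\sum_k\mathbb EI_k\le1+2\delta H$.

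Multiply (22) by $w_{k+1}I_k$, take expectations, and sum. Adding the term $\frac{\gamma^2}8w_0\,\mathrm{res}(\chi_0)^2\le V_0$ and using $\delta H\ge1$, we find

$$\frac{\gamma^2}8\sum_{k\ge0}\mathbb E\big[I_kw_k\,\mathrm{res}(\chi_k)^2\big]\le7V_0+32R^2(1+2\delta H)\le96\,\delta HC_0^2.$$

Since $n_k$ is independent of $(I_k,\chi_k)$ and has mean $1/\delta$,

$$\sum_{t<2H}\mathbb E\big[w_{K(t)}\mathrm{res}(\chi^t)^2\big]\le\frac{768HC_0^2}{\gamma^2}.$$

The variable $K(t)$ is binomial with parameters $t$ and $\delta$. The identity $\frac1{(k+1)(k+2)}\binom tk=\frac1{(t+1)(t+2)}\binom{t+2}{k+2}$ gives

$$\sum_{t=H}^{2H-1}\mathbb E\frac1{w_{K(t)}}\le\sum_{t=H}^{2H-1}\frac1{\delta^2(t+1)(t+2)}\le\frac1{2\delta^2H}.$$

By the Cauchy–Schwarz inequality,

$$\sum_{t=H}^{2H-1}\mathbb E\,\mathrm{res}(\chi^t)\le\frac{\sqrt{384}\,C_0}{\gamma\delta}\le\frac{320LC_0}{\delta},$$

which is (14). ∎
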